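\documentclass[oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\II}{\mathrm{II}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cod}{\mathcal{C}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Sw}{\mathcal{S}_w}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}

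\begin{document}

\title{The energy scaling law of Codazzi-incompatible ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study elastic ribbons of thickness $t$ and width $w$ whose mid-surface is flat and whose reference second fundamental form $\II$ satisfies the Gauss equation along the midline but violates the Codazzi equations. For a generic ribbon of this kind with non-vanishing $\II$, we show that the minimal three-dimensional energy scales as
\[
t^2w^2+\int_0^L\min\big\{w^6,\ t^2w^{3/4},\ t^2w^2/\II_{11}(z_1,0)^2\big\}\,dz_1 .
\]
The lower bound is ansatz-free and holds for all $t\ll w\ll1$. The upper bound matches it up to a constant for $t\ge w^{21/8}$, and up to a factor $w^{-o(1)}$ when $t$ is any higher power of $w$. Hence the scaling has a transition if and only if $\II_{11}$ vanishes somewhere on the midline, and the thresholds $t\sim w^2$ and $t\sim w^{21/8}$ do not depend on the geometry. For the annular ribbon with a curved cross-section, this disproves the conjectured energy $t^2w^{2/3}$ and threshold $t\sim w^{8/3}$: a chain of cylinders joined at crumpled corners has less energy than the conjectured isometric shape. For straight ribbons with varying transverse curvature we obtain the sharp law $t^2w^2+\min\{w^8,t^2w^{4/3}\}$.
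\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

Growth, swelling or prestressing can give a thin ribbon an internal geometry that no configuration in space realizes. Such frustrated ribbons occur in seed pods, molecular assemblies and printed materials \cite{AESK11,GSD16,LSSM21}. A narrow one follows its preferred curvature at the price of a little stretching. A wide one cannot afford this stretching and may select a different shape. The basic quantitative question is whether such a change happens, and at which relation between the thickness $t$ and the width $w$.

When the frustration comes from the Gauss equation, the answer is $t\sim w^2$: Maor and Mora \cite{MM25} proved that the minimal energy of a flat ribbon is then of order $\min\{t^2,w^4\}$. When it comes from the Codazzi equations, as in the ribbons of \cite{SLS21,LSSM21} and in rose petals \cite{ZCMS25}, the question has remained open. It is the first problem listed in \cite{MM25}, and it is the subject of this paper.

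\paragraph{The three-dimensional model.}
We use the setting of \cite{MM25}. The mid-surface is $\Sw=(0,L)\times(-\frac w2,\frac w2)$, and the body $\Sw\times(-\frac t2,\frac t2)$ carries the restriction of a fixed metric, smooth up to the boundary,
\[
\g=\mat{\ga-2z_3\II&0\\0&1}+O(z_3^2),\qquad \ga=\mat{(1-\kappa(z_1)z_2)^2&0\\0&1}.
\]
So the mid-surface is flat, $\kappa$ is the geodesic curvature of the midline $\{z_2=z_3=0\}$, and $\II(z_1,z_2)$ is the reference second fundamental form. The energy $E_{t,w}(u)$ of $u\in W^{1,2}$ is the mean of $\W(\nabla u\,P^{-1})$ over the body, where $P^TP=\g$ and $\det P>0$. We assume that $\W\ge c\dist^2(\cdot,\SO(3))$ everywhere and that $\W\le C\dist^2(\cdot,\SO(3))$ near $\SO(3)$. We write
\[
\II^0(z_1):=\II(z_1,0)=\mat{l&m\\m&n}.
\]
The ribbon is \emph{Codazzi-incompatible} if $\det\II^0\equiv0$ but the Codazzi equations \eqref{eq:cod} fail somewhere on the midline.

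\paragraph{Known results and conjectures.}
For such ribbons it is proved in \cite{MM25} that $\inf E_{t,w}\sim t^2w^2$ if $w^2\ll t$. If $l$ has no zero, the same scaling holds in the iterated limit $t\to0$, then $w\to0$. The main example with a transition is
\begin{equation}\label{eq:annulus}
\kappa\ \text{and}\ n\ \text{non-zero constants},\qquad l=m=0 .
\end{equation}
There the energy in the iterated limit is known to exceed $t^2w^{1+\e}$ for every $\e>0$, and an explicit isometric immersion has energy $t^2w^{2/3}$. The latter was conjectured to be optimal for wide ribbons, with a transition at $t\sim w^{8/3}$ \cite[\S5.4]{MM25}. Formal asymptotics give $t\sim w^3$ \cite{LSSM21}.

\paragraph{Main results.}
Suppose that $\II^0$ vanishes nowhere on $[0,L]$. Its kernel is then the direction of the rulings that the ribbon prefers, and this direction is tangent to the midline exactly where $l=0$. At such a point $m=0$ and $n\ne0$, and the preferred ruling, drawn in the planar development of $\Sw$, turns at the rate $\kappa-m'/n$. We assume that it does turn:
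\begin{equation}\label{eq:T}
\II^0\ne0\ \text{ on }[0,L],\qquad m'\ne\kappa n\ \text{ at every zero of }l .
\end{equation}
The second condition is open and dense, and it holds for \eqref{eq:annulus}. Define
\[
\F(t,w):=t^2w^2+\int_0^L\min\Big\{w^6,\ t^2w^{3/4},\ \frac{t^2w^2}{l(z_1)^2}\Big\}\,dz_1 .
\]
Throughout the paper $w$ and $t/w$ are smaller than a constant that depends on $\g$ and $\W$.

\begin{theorem}[Scaling law]\label{thm:main}
Consider a Codazzi-incompatible ribbon that satisfies \eqref{eq:T}.
\begin{enumerate}
\item For every $t$ we have $\inf E_{t,w}\gtrsim\F(t,w)$.
\item If $t\ge w^{21/8}$, or if $l$ has no zero, then $\inf E_{t,w}\lesssim\F(t,w)$.
\item For all $A,\gamma>0$ there are $C,w_0>0$ such that $\inf E_{t,w}\le Cw^{-\gamma}\F(t,w)$ whenever $t\ge w^A$ and $w\le w_0$.
\end{enumerate}
\end{theorem}

Evaluating the integral gives the following.

\begin{corollary}\label{cor:main}
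Under the same assumptions, let $t\ll w^2$. Then $\inf E_{t,w}\gg t^2w^2$ if and only if $l$ has a zero in $[0,L]$. For $t=w^\alpha$ the minimal energy scales as follows.
\[
\begin{array}{l|ccc}
&1<\alpha\le2&2\le\alpha\le21/8&\alpha>21/8\\ \hline
l\text{ has no zero}&t^2w^2&t^2w^2&t^2w^2\\
l\text{ has zeros, all of order two}&t^2w^2&t^{1/2}w^5&t^2w^{17/16+o(1)}\\
l\equiv0\text{ on an interval}&t^2w^2&w^6&t^2w^{3/4+o(1)}
\end{array}
\]
\end{corollary}

So, under \eqref{eq:T}, the necessary condition for a transition found in \cite{MM25} is also sufficient. The last row settles \eqref{eq:annulus}. The transition to the wide regime occurs at the exponent $21/8$, and for every $\alpha>8/3$ the energy is lower, by a power of $w$, than that of the conjectured isometric shape.

The simplest ribbons that violate \eqref{eq:T} are straight and curved only across the midline. For them we find a different law, with no loss in any regime.

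\begin{theorem}[Straight ribbons]\label{thm:straight}
Consider a Codazzi-incompatible ribbon with $\kappa\equiv l\equiv m\equiv0$ and $n\ne0$ on $[0,L]$. If $1/n$ is affine, then $\inf E_{t,w}\sim t^2w^2$. Otherwise
\[
\inf E_{t,w}\sim t^2w^2+\min\{w^8,\ t^2w^{4/3}\}.
\]
In the latter case the lower bound also holds if $n$ has zeros, provided that $(1/n)''\not\equiv0$ on $\{n\neq0\}$.
\end{theorem}

\paragraph{The geometric meaning of the exponents.}
The following picture is informal and is not used in the proofs. Rulings that turn while tangent to the midline would cross inside the ribbon. Forcing the preferred shape therefore costs a strain $w^3$, and an energy $w^6$. Instead, one can divide the ribbon into exact cylinders of length $\lambda$, with a curvature error of order $\lambda$. Two consecutive cylinders meet in a mitre joint and leave a surplus of length $\lambda w^3$, which varies across the ribbon. A row of dimples of size $r$, as in Yoshimura's buckling pattern \cite{Yos55}, absorbs a surplus $r^3$ and changes the curvature by order one on a band of length $r$. Thus $r=\lambda^{1/3}w$, and the energy $t^2(\lambda^2+r/\lambda)$ is least for $\lambda=w^{3/8}$. The lower bound shows that no other mechanism absorbs more than the cube of its bending energy.

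\paragraph{Relation to previous works.}
The Codazzi ribbons were introduced in \cite{SLS21,LSSM21}, where stress focusing was also observed. The rigorous results of \cite{MM25}, and their extension to rough prestrains by Shalev \cite{Sha26}, concern $w^2\ll t$ and the iterated limit. Both thresholds $w^{21/8}$ and $w^{10/3}$ of the theorems above lie between these regimes. The Sadowsky-type theories \cite{FHMP16,Sav26} impose the isometry constraint from the start.

Our lower bound starts from geometric rigidity \cite{FJM02} and from a commutator estimate as in \cite{CDS12}. Its main step, Proposition~\ref{prop:scalar}, is related to the axial compression of a cylinder, for which see \cite{Tob18}. A different multiscale mollification argument was recently used for d-cones in \cite{CD26}.

The upper bound $t^2w^{3/4-\gamma}$ requires turning a short map into an almost isometric one. We use an origami built on circumcentres, an idea of Burago and Zalgaller \cite{BZ96}, on a Delaunay mesh made stable by perturbation as in \cite{BDG14}. Smoothing the folds into ridges, as Conti and Maggi do \cite{CM08}, would lose a power of $t$. We instead round them into exact cylinders and fold again near each vertex, iterating in the spirit of Nash \cite{Nas54}. This auxiliary construction costs less than the ridge scaling. It does not conflict with the lower bounds in \cite{Ven04,CM08}, which concern one ridge with prescribed boundary values.

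\paragraph{Future directions.}
We determine the energy, but we do not prove that minimizers resemble our constructions. The factor $w^{-\gamma}$ in Theorem~\ref{thm:main}(3) is not identified, and thicknesses below every power of $w$ are covered only by the lower bound. Zeros of $\II^0$ may produce further exponents. In particular, for the example $n=z_1$ on $[0,L]$ of \cite{MM25}, Theorem~\ref{thm:straight} gives the sharp law for $t\ge w^{10/3}$ (see \S\ref{sec:stretch}) and only a lower bound for smaller $t$. Non-flat mid-surfaces are not treated here.

\paragraph{Structure of the paper.}
In \S\ref{sec:setting} we pass between configurations and surfaces. The lower bounds are proved in \S\ref{sec:lower} and the upper bounds in \S\ref{sec:upper}. The folding construction used at the corners is proved in \S\ref{sec:fold}.

\section{Mechanical setting and notation}\label{sec:setting}

We write $\av{F}$ for the mean of $F$ over the domain under consideration. The fundamental forms and the normal of an immersion $f$ are $\ga_f$, $\II_f$ and $\nu_f$. Unless stated otherwise, $\eta_r$ is a smooth radial mollifier supported in the disc $B_r$. Auxiliary letters are local to each section.

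\subsection{The compatibility equations}
For a symmetric field $b$ let $\curl b=(\pl_2b_{11}-\pl_1b_{12},\ \pl_2b_{12}-\pl_1b_{22})$, and let $J=1-\kappa z_2$. The Gauss equation of $\ga$ is $\det b=0$, and its Codazzi equations are
\begin{equation}\label{eq:cod}
\Cod(b):=\curl b+J^{-1}\big(\kappa b_{11}-\kappa'z_2b_{12}+\kappa J^2b_{22},\ -\kappa b_{12}\big)=0 .
\end{equation}
We will use the field
\[
\bar b:=\II^0+z_2\mat{m'-\kappa(l+n)&n'+\kappa m\\ n'+\kappa m&0}+\frac{z_2^2}2\mat{n''&0\\0&0}.
\]
Since $ln=m^2$, it satisfies
\begin{equation}\label{eq:bbar}
\Cod(\bar b)=O(w),\qquad\det\bar b=-\tau z_2+O(w^2),\qquad \tau:=\kappa(n^2+3m^2)-nm'+2mn'.
\end{equation}
Where $\kappa\equiv l\equiv m\equiv0$, we have exactly
\begin{equation}\label{eq:bbar2}
\Cod(\bar b)=0,\qquad \det\bar b=(\tfrac12nn''-n'^2)z_2^2=-\tfrac12n^3(1/n)''z_2^2,
\end{equation}
the last form being valid where $n\neq0$. Under \eqref{eq:T}, $|n|\sim|\tau|\sim1$ wherever $|l|$ is small. Moreover $l=m^2/n$ there, so that
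\begin{equation}\label{eq:sqrt}
|m|+|l'|\lesssim|l|^{1/2}\quad\text{on }[0,L].
\end{equation}
In particular $|l|^{1/2}$ is Lipschitz.

\subsection{From configurations to surfaces}
The rigidity theorem \cite[Theorem 3.1]{FJM02} states that on a bounded Lipschitz domain every $u\in W^{1,2}$ admits $R\in\SO(3)$ with $\|\nabla u-R\|_{L^2}\le C\|\dist(\nabla u,\SO(3))\|_{L^2}$. The constant is invariant under dilations and uniform over uniformly bi-Lipschitz images of the domain.

\begin{lemma}\label{lem:surface}
Let $t\le\varrho\ll w$, and let $t^2\mu(z')^2$ be the mean of $\W(\nabla u\,P^{-1})$ over $B_{2\varrho}(z')\times(-\frac t2,\frac t2)$. Let $\bar u$ be the average of $u$ in $z_3$, and $f=\eta_\varrho*\eta_t*\bar u$. Where $\varrho\mu$ is small, $f$ is an immersion, and $b=\II_f$, $e=\ga_f-\ga$ satisfy
\[
|b-\II|\lesssim\mu+\varrho,\qquad \varrho^{-1}|e|+|\nabla e|\lesssim q:=\frac{t\mu}\varrho+\varrho(1+\mu^2).
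\]
Consequently,
\begin{equation}\label{eq:GC}
|\Cod(b)|\lesssim q(1+\mu),\qquad\det b=-\tfrac12(\pl_2^2e_{11}-2\pl_1\pl_2e_{12}+\pl_1^2e_{22})+O(q+q^2).
\end{equation}
\end{lemma}

\begin{proof}
Define $\mu_t$ like $\mu$, with $B_t$ in place of $B_{2\varrho}$, and let $f_t=\eta_t*\bar u$. Let $\Psi$ be the quadratic map with $\nabla\Psi=P$ and $\pl_{ij}\Psi=\Gamma_{ij}^k\pl_k\Psi$ at $(z',0)$, where $\Gamma^k_{ij}$ are the Christoffel symbols of $\g$. Then $\nabla\Psi^T\nabla\Psi=\g+O(t^2)$ on $B_t(z')\times(-\frac t2,\frac t2)$. Rigidity for $u\circ\Psi^{-1}$ gives a rotation $R$ such that $\av{|\nabla u-R\nabla\Psi|^2}\lesssim t^2(\mu_t+t)^2$ on this set. Since $\Gamma^3_{ij}=\II_{ij}$ for $i,j\le2$, it follows that
\begin{equation}\label{eq:ft}
|\ga_{f_t}-\ga|\lesssim t(\mu_t+t),\qquad\Big|\pl_{ij}f_t-\sum_{k\le2}\Gamma_{ij}^k\pl_kf_t-\II_{ij}\nu_{f_t}\Big|\lesssim\mu_t+t .
\end{equation}
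On $B_\varrho(z')$ we have $t\mu_t\lesssim\varrho\mu(z')\ll1$ and $\av{\mu_t^2}\lesssim\mu(z')^2$. By Poincar\'e's inequality, $\nabla f_t$ and $\nu_{f_t}$ differ there from $\nabla f(z')$ and $\nu_f(z')$ by $O(\varrho(1+\mu))$ in quadratic mean. Mollifying the second estimate in \eqref{eq:ft} and taking the normal component gives the bound on $b-\II$.

The commutator $\eta_\varrho*(\nabla f_t^T\nabla f_t)-\nabla f^T\nabla f$ does not change if a constant is subtracted from $\nabla f_t$. Hence its $k$-th derivative is $O(\varrho^{2-k}(1+\mu^2))$. Together with the first estimate in \eqref{eq:ft}, this gives the bound on $e$. Finally, \eqref{eq:GC} is the Gauss--Codazzi system of the metric $\ga+e$.
\end{proof}

\subsection{From surfaces to configurations}

\begin{lemma}\label{lem:config}
\begin{enumerate}
\item If $f\in W^{2,\infty}(\Sw;\R^3)$ and $|\ga_f-\ga|+t|\II_f|$ is uniformly small, then
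\[
\inf E_{t,w}\lesssim\av{|\ga_f-\ga|^2+t^2|\II_f-\II|^2}+t^4 .
\]
\item If $b$ is smooth and symmetric, $|b|\lesssim1$ and $\Cod(b)=0$, then
\[
\inf E_{t,w}\lesssim\av{w^4\sup\nolimits_{z_2}|\det b|^2+t^2|b-\II|^2}+t^4 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) take $u=f+z_3\nu_f$. For (2), write the Gauss--Weingarten equations of $(\ga,b)$ for an orthonormal frame as $\pl_iR=RA_i$, $\pl_1f=JRe_1$, $\pl_2f=Re_2$. Solve them along the midline and then along the lines $z_1=\text{const}$. The errors $X=R^T\pl_1R-A_1$ and $Y=R^T\pl_1f-Je_1$ vanish on the midline. As $\Cod(b)=0$, they satisfy $|\pl_2X|\lesssim|X|+|\det b|$ and $|\pl_2Y|\lesssim|Y|+|X|$. Thus $w|X|+|Y|\lesssim w^2\sup_{z_2}|\det b|$, and $u=f+z_3Re_3$ has the required energy.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The first bound extends the one in \cite{MM25} to all thicknesses.

\begin{proposition}\label{prop:cod}
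Every Codazzi-incompatible ribbon satisfies $\inf E_{t,w}\gtrsim t^2w^2$.
\end{proposition}

\begin{proof}
Let $E_{t,w}(u)=t^2\E$ with $\E\le w^2$. Fix an interval on which $|\Cod(\II)|\gtrsim1$. Above it, choose a square of side $w$ on which the mean energy is $\lesssim t^2\E$. Lemma~\ref{lem:surface} with $\varrho=t$ applies on the concentric square of side $w/2$, since $t\mu\lesssim w\sqrt\E$. It gives $\av{|b-\II|+|\Cod(b)|}\lesssim\sqrt\E+t$. Testing $\Cod(\II)=\Cod(b)-\Cod(b-\II)$ with a bump function yields $1\lesssim(\sqrt\E+t)/w$. As $t/w$ is small, $\E\gtrsim w^2$.
\end{proof}

For an interval $I\subset[0,L]$, let $E^I(u)$ be the mean of the energy density over $\{z_1\in I\}$.

\begin{proposition}[Local bounds]\label{prop:local}
There is $\e>0$ such that the following hold for small $w$, for $t\le\e w^2$ and for every $u$.
\begin{enumerate}
\item Assume \eqref{eq:T}. If $w^{3/8}\le|I|\le2w^{3/8}$ and $l_0:=\max_I|l|\le\e$, then
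\[
E^I(u)\ge\e^4\min\{w^6,\ t^2w^{3/4},\ t^2w^2/l_0^2\}.
\]
\item If $I$ is a fixed closed interval on which $\kappa\equiv l\equiv m\equiv0$, $n\ne0$ and $(1/n)''\ne0$, then
\[
E^I(u)\ge\e^4\min\{w^8,\ t^2w^{4/3}\}.
\]
\end{enumerate}
\end{proposition}

These two propositions imply the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:straight}. For $t>\e w^2$ the term $t^2w^2$ dominates both laws. For $t\le\e w^2$, Theorem~\ref{thm:straight} follows from (2). For Theorem~\ref{thm:main}, divide $[0,L]$ into intervals as in (1). By \eqref{eq:sqrt}, $l_0^2\lesssim l^2+w^{3/2}$ on each of them, so the bound in (1) controls the integrand of $\F$. On the intervals with $l_0>\e$ this integrand is $O(t^2w^2)$.

\subsection{Reduction to a scalar equation: Proof of Proposition~\ref{prop:local}}

Let $j\in\{1,2\}$ be the number of the case. Dilating by $4/w$ turns the product of the middle half of $I$ with $(-\frac w4,\frac w4)$ into $Q=(0,\Lambda)\times(-1,1)$, with coordinates $(x,y)$. Set $\theta=\Lambda w^j$, so that
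\begin{equation}\label{eq:param}
\Lambda\sim w^{-5/8},\ \ \theta\sim w^{3/8}\quad(j=1);\qquad\qquad \Lambda\sim w^{-1},\ \ \theta\sim w\quad(j=2).
\end{equation}
For a distribution $T$ on $Q$, let $\|T\|_*$ be the infimum of $\sum_{|\alpha|\le2}\|T_\alpha\|_{L^1}$ over all representations $T=\sum_{|\alpha|\le2}\pl^\alpha T_\alpha$. In the rest of \S\ref{sec:lower}, implicit constants do not depend on $\e$, and $w$ is small depending on $\e$. We will reduce the problem to the following statement, in which primes denote derivatives in $x$.

\begin{proposition}\label{prop:scalar}
Assume \eqref{eq:param} and let $H=\e\theta^{1/3}$. Let $n(x)$, $\bar m=m_j(x)y^{j-1}$ and $\Gamma=\Gamma_j(x)y^j$ be smooth, with
\[
|n|\sim1,\quad |n'|\lesssim w,\quad|n''|\lesssim w^2,\quad|\Gamma_j|\sim w^j,\quad|m_j'|\lesssim w^j,\quad |m_1|\lesssim(H\theta)^{1/2},\quad|m_2|\lesssim w .
\]
If $\e$ is small, there is no $\psi\in W^{2,2}(Q)$ with $\|\nabla^2\psi\|_{L^2}^2\lesssim H$ and
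\begin{equation}\label{eq:scalar}
\psi_{xx}+\frac1n\big(\det\nabla^2\psi-2\bar m\psi_{xy}\big)=\Gamma+\Rem,\qquad\|\Rem\|_*\lesssim\e\theta .
\end{equation}
\end{proposition}

Suppose that the bound of Proposition~\ref{prop:local} fails, and write $E^I(u)=t^2\E$. Then
\[
t\sqrt\E\le\e^2w^{2+j},\qquad\Lambda\E\lesssim\e^4\theta^{1/3},\qquad l_0\sqrt\E\le\e^2w .
\]
Apply Lemma~\ref{lem:surface} with $\varrho=\e w^2$. We have $\av{\mu^2}\lesssim\E$ and $\varrho\|\mu\|_\infty\lesssim w\sqrt{\Lambda\E}\lesssim\e^2w\theta^{1/6}$. Therefore
\[
\av q\lesssim\e w^j,\qquad\av{q^2}^{1/2}\lesssim\e w^j+w\theta^{1/6}\sqrt\E,\qquad w(1+\|\mu\|_\infty)\lesssim\theta^{1/6}.
\]
By \eqref{eq:param}, $w\theta^{1/3}\sqrt\E\lesssim\e w^j$ in both cases. So \eqref{eq:GC} gives
\begin{equation}\label{eq:small}
\|\det b\|_*\lesssim\e\theta,\qquad w\av{|\Cod(b)|^2}^{1/2}\lesssim\e w^j .
\end{equation}

Let $B=b-\bar b$, so that $\av{|B|^2}\lesssim\E+w^2$. By \eqref{eq:bbar}, \eqref{eq:bbar2} and \eqref{eq:small}, its curl in the variables $(x,y)$ has quadratic mean $\lesssim\e w^j$. Indeed, the terms of \eqref{eq:cod} that contain $\kappa$ contribute $w(\sqrt\E+w)$ if $j=1$ and are absent if $j=2$. Hence
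\[
B=\nabla^2\psi+\rho,\qquad\av{\rho^2}^{1/2}\lesssim\e w^j,\qquad\|\nabla^2\psi\|_{L^2}^2\lesssim\Lambda(\E+w^2)\lesssim H .
\]
To see this, write the rows of $B$ as $\nabla v_i+\nabla^\perp\chi_i$ with $\chi_i=0$ on $\pl Q$. Poincar\'e's inequality in $y$ gives $\|\nabla\chi_i\|_{L^2}\lesssim\|\curl B\|_{L^2}$. Since $B$ is symmetric, $\curl v$ obeys the same bound. Now write $v=\nabla\psi+\nabla^\perp\chi$ with $\chi=0$ on $\pl Q$, and use $\|\nabla^2\chi\|_{L^2}=\|\Delta\chi\|_{L^2}$ on a rectangle.

Expand $\det b=\det(\bar b+\nabla^2\psi+\rho)$. The terms with $\rho$ have $L^1$ norm $\lesssim\e\theta$. The cross term is
\[
\operatorname{cof}\bar b:\nabla^2\psi=n\psi_{xx}-2\bar m\psi_{xy}+O\big((l_0+w^j)|\nabla^2\psi|\big),
\]
where $\bar m=m$ if $j=1$, and $\bar m=z_2\,dn/dz_1$, $l_0=0$ if $j=2$. Its last term also has $L^1$ norm $\lesssim\e\theta$. Dividing by $n$ and using \eqref{eq:bbar}--\eqref{eq:bbar2}, we obtain \eqref{eq:scalar}, with $|\Gamma_j|\sim w^j$.

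If $j=2$, or if $j=1$ and $l_0\le\e w^{1/2}$, all hypotheses of Proposition~\ref{prop:scalar} hold, by \eqref{eq:sqrt}. This is a contradiction.

In the remaining case $j=1$ and $\E\le\e^2w$. Then $\|\nabla^2\psi\|^2_{L^2}\lesssim\e\theta$, and the determinant in \eqref{eq:scalar} can be included in $\Rem$. Test \eqref{eq:scalar} with $\zeta(x)\xi'(y)$, where $\zeta,\xi\ge0$ are bump functions at scales $\Lambda$ and $1$. After integration by parts the left-hand side is
\[
\int_Q\zeta'\xi\,\psi_{xy}-2\int_Q(\zeta m/n)'\xi\,\psi_{yy}=O(\Lambda^{-1/2}\|\nabla^2\psi\|_{L^2})=O(w^{1/2}).
\]
The right-hand side has modulus $\gtrsim\theta\gg w^{1/2}$, which is again a contradiction. \qed

\subsection{The cubic estimate: Proof of Proposition~\ref{prop:scalar}}

Suppose that $\psi$ exists. We will use that
\[
w\lesssim\Lambda^{-1}\lesssim\theta\le H,\qquad \Lambda w^2\lesssim\theta,\qquad|\bar m|\lesssim(H\theta)^{1/2},
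\]
and that $H$ is at most a positive power of $w$. We write $F\in L^1(a)+L^2(b)$ if $F$ is a sum of two functions whose norms in these spaces are $\lesssim a$ and $\lesssim b$.

\paragraph{Step 1: removing bending and twist of the midline.}
With $\eta=\eta_{1/2}$, define
\begin{gather*}
c(x)=(\eta*\psi)(x,0),\qquad\vartheta(x)=(\eta*\psi_y)(x,0),\qquad \phi=\psi-c-\vartheta y,\\
p=\phi_x,\qquad M=\vartheta',\qquad V=c''+M'y .
\end{gather*}
The map $\psi\mapsto\phi$ annihilates affine functions. So Poincar\'e's inequality on squares of bounded size gives $\|\phi\|_{W^{2,2}}+\|M\|_{L^2}\lesssim H^{1/2}$, away from the ends of $Q$. Since $\det\nabla^2\phi=(p\phi_{yy})_x-\frac12(p^2)_{yy}$, equation \eqref{eq:scalar} becomes
\begin{equation}\label{eq:main}
\phi_{xx}+V=\Gamma+\Rem+\frac1n\Big[\tfrac12(p^2)_{yy}-(p\phi_{yy})_x-V\phi_{yy}+2(M+\bar m)p_y+M(M+2\bar m)\Big].
\end{equation}

For an interval $I$ let $\Sigma(I)=\theta+\int_{I\times(-1,1)}p^2$, so that $\theta\le\Sigma(I)\lesssim H$. Consider about $\log_2(1/w)$ nested intervals that contain the middle half of $(0,\Lambda)$, with gaps $d\sim\Lambda/\log(1/w)$. As $H/\theta\ll1/w$, two consecutive ones $I\subset I'$ satisfy $\Sigma:=\Sigma(I')\le2\Sigma(I)$. From now on norms are taken over $I'$, shortened by a bounded length when necessary. Note that
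\begin{equation}\label{eq:HS}
H^3\le\e^3\Sigma,\qquad\sup_x\int\phi^2\,dy\lesssim\frac H\Lambda+\|\phi\|_{L^2}\|p\|_{L^2}\lesssim(H\Sigma)^{1/2}.
\end{equation}

We claim that
\begin{equation}\label{eq:MV}
\begin{gathered}
M'\in L^1((H\Sigma)^{1/2})+L^2(H^{1/2}\Sigma),\qquad V\in L^1((H\Sigma)^{1/2})+L^2(H\Sigma^{1/2}),\\
\|M\|_\infty+\|V\|_\infty\lesssim(H\Sigma)^{1/2}.
\end{gathered}
\end{equation}
The coefficients $c''$ and $M'$ of $V$ are obtained by convolving $\psi_{xx}=\phi_{xx}+V$ with $\eta$ and $\eta_y$ and setting $y=0$. These operations map distributions with finite norm $\|\cdot\|_*$ to $L^1\cap L^\infty$, and $L^2$ functions and their derivatives to $L^2\cap L^\infty$. The second one annihilates functions of $x$ alone.

Applied to \eqref{eq:scalar}, they give $c'',M'\in L^1(H)+L^2(H\theta^{1/2})$. By \eqref{eq:HS}, the term $V\phi_{yy}=(V\phi)_{yy}-2(M'\phi)_y$ therefore satisfies
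\[
\|V\phi_{yy}\|_*\lesssim H(H\Sigma)^{1/4}+H^{3/2}\theta^{1/2}\lesssim(H\Sigma)^{1/2}.
\]
By the Cauchy--Schwarz inequality, the same bound holds for all other terms on the right of \eqref{eq:main}, with two exceptions. One is $\bar mp_y$, for which we use $\|m_jp\|_{L^2}\lesssim H^{1/2}\Sigma$. The other consists of $M^2$ and, when $j=1$, of $M\bar m$, and these do not depend on $y$. This proves the claim for $M'$. Then
\[
\|M\|_\infty^2\lesssim\frac H\Lambda+\int|MM'|\lesssim H\Sigma+\|M\|_\infty(H\Sigma)^{1/2},
\]
which bounds $\|M\|_\infty$. Now $\|M(M+2\bar m)\|_{L^2}\lesssim H\Sigma^{1/2}$, and the claims for $V$ follow.

\paragraph{Step 2: many lines are hardly shortened.}
Let $0\le\xi\le1$ be a cutoff supported in $I'$, with $|\xi'|\lesssim1/d$, that equals $1$ within distance $d/2$ of $I$. We show that there is a set $Y\subset(-\frac12,\frac12)$ of measure at least $\frac12$ such that
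\begin{equation}\label{eq:good}
\int_{\{\xi=1\}}p(x,y_0)^2\,dx\lesssim\e^{1/3}\Sigma\qquad\text{for }y_0\in Y .
\end{equation}
By \eqref{eq:MV} we can write \eqref{eq:main} as
\[
\phi_{xx}=-(p\phi_{yy}/n)_x+\sum_{|\alpha|\le2}\pl^\alpha S_\alpha+F_1+F_2,
\]
where $\|S_\alpha\|_{L^1}\lesssim\Sigma$, $\|F_1\|_{L^1}\lesssim(H\Sigma)^{1/2}$ and $\|F_2\|_{L^2}\lesssim H\Sigma^{1/2}$. Integrate each of $\phi^2+|\nabla^2\phi|^2$, $p^2$, $|S_\alpha|$, $|F_1|$, $F_2^2$ in $x$. The weak $L^1$ maximal inequality provides a set $Y$ of the required measure on which the maximal functions in $y$ of these integrals obey the same bounds as the total integrals.

Fix $y_0\in Y$. Let $u_1=(\eta_{1/2}*\phi)(\cdot,y_0)$, and for dyadic $r\le\frac12$ let $u_r=((\eta_{r/2}-\eta_r)*\phi)(\cdot,y_0)$. Then $p(\cdot,y_0)=\sum_ru_r'$, and Poincar\'e's inequality on discs gives
\[
\|u_r\|_{L^2}\lesssim r^2H^{1/2},\qquad\|u_r'\|_{L^2}\lesssim rH^{1/2}.
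\]
The mean of $\phi_{yy}^2$ on any disc $B_r(x,y_0)$ is $\lesssim H/r$. Hence $u_r''=A'+f_1+f_2$, with
\[
\|A\|_{L^2}^2\lesssim\frac{H\Sigma}r,\qquad\|f_1\|_{L^1}\lesssim\frac\Sigma{r^2}+(H\Sigma)^{1/2},\qquad\|f_2\|_{L^2}\lesssim H\Sigma^{1/2}.
\]
Multiply by $\xi^2u_r$, integrate by parts, and use $\|U\|_\infty^2\le\|U\|_{L^2}\|U'\|_{L^2}$ for $U=\xi u_r$. Young's inequality gives
\begin{align*}
\|(\xi u_r)'\|_{L^2}^2&\lesssim d^{-2}\|u_r\|_{L^2}^2+\|A\|_{L^2}^2+\|u_r\|_{L^2}^{2/3}\|f_1\|_{L^1}^{4/3}+\|u_r\|_{L^2}\|f_2\|_{L^2}\\
&\lesssim\frac{r^4H}{d^2}+\frac{H\Sigma}r+\frac{H^{1/3}\Sigma^{4/3}}{r^{4/3}}+r^{4/3}H\Sigma^{2/3}+r^2H^{3/2}\Sigma^{1/2}.
\end{align*}
We use this for $r\ge r_0:=(\e\Sigma/H)^{1/2}$, and $\|u_r'\|_{L^2}\lesssim rH^{1/2}$ for $r<r_0$. All sums are geometric, so the integral in \eqref{eq:good} is bounded by a constant times
\[
r_0^2H+\frac H{d^2}+\frac{H\Sigma}{r_0}+\frac{H^{1/3}\Sigma^{4/3}}{r_0^{4/3}}+H\Sigma^{2/3}+H^{3/2}\Sigma^{1/2}.
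\]
Since $H\le\e\Sigma^{1/3}$, this is $\lesssim\e^{1/3}\Sigma$.

\paragraph{Step 3: the shortening is almost a polynomial.}
Let $0\le\zeta\le1$ be supported in $\{\xi=1\}$, with $|\zeta^{(k)}|\lesssim d^{-k}$ for $k\le2$. Define $s(y)=\int\zeta p^2/n\,dx$. Multiplying \eqref{eq:main} by $\zeta$ and integrating in $x$, we get
\[
\tfrac12s_{yy}=\pi(y)+T,\qquad\pi(y):=\int\zeta\Big(V-\Gamma-\frac{M(M+2\bar m)}n\Big)dx ,
\]
where $\pi$ is a polynomial of degree at most two. We estimate the terms of $T$ in the norm $\|\cdot\|_*$ on $(-1,1)$, using \eqref{eq:HS} and \eqref{eq:MV}.
\begin{itemize}
\item The term $\Rem$ contributes $O(\e\theta)$.
\item After integration by parts in $x$, the terms $\phi_{xx}$ and $(p\phi_{yy})_x$ contribute $O(d^{-3/2}H^{1/2}+H/d)$.
\item The term $V\phi_{yy}$ contributes $O((H\Sigma)^{3/4}+H^{3/2}\Sigma^{1/2})$.
\item In $Mp_y=M\phi_{xy}$ we integrate by parts in $x$ and obtain $O((H\Sigma)^{3/4}+H\Sigma+H/d)$.
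\item In the same way $\bar mp_y$ contributes $O\big((d^{-1}(H\theta)^{1/2}+w^j)(\Lambda H)^{1/2}\big)$.
\end{itemize}
Since $1/d\lesssim\theta\log(1/w)$ and $H\le\e\Sigma^{1/3}$, the total is $\lesssim\e^{3/4}\Sigma$. Therefore $\|s-\Pi\|_{L^1(-1,1)}\lesssim\e^{3/4}\Sigma$ for a polynomial $\Pi$ with $\Pi_{yy}=2\pi$. By \eqref{eq:good}, $\|\Pi\|_{L^1(Y)}\lesssim\e^{1/3}\Sigma$. As $\deg\Pi\le4$ and $|Y|\ge\frac12$, all coefficients of $\Pi$ obey this bound. Thus
\begin{equation}\label{eq:poly}
\|s\|_{L^1(-1,1)}+\max|\text{coefficients of }\pi|\lesssim\e^{1/3}\Sigma .
\end{equation}

\paragraph{Step 4: conclusion.}
First take $\zeta=1$ on $I$. Then \eqref{eq:poly} gives $\Sigma\le2\theta+C\e^{1/3}\Sigma$, so $\Sigma\le4\theta$. Next take for $\zeta$ a bump function at scale $\Lambda$, supported in the middle half of $(0,\Lambda)$. The coefficient of $y^j$ in $\pi$ is $-\int\zeta\Gamma_j$, which has modulus $\gtrsim\theta$. When $j=1$ we must add to it
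\[
\int\zeta M'=-\int\zeta'M=O((H/\Lambda)^{1/2})=O(\e^{1/2}\theta),
\]
by \eqref{eq:param}. For small $\e$ this contradicts \eqref{eq:poly}. \qed

\section{Upper bounds}\label{sec:upper}

\subsection{Stretched ribbons}\label{sec:stretch}
For a straight ribbon, Lemma~\ref{lem:config}(2) with $b=\bar b$ gives $\inf E_{t,w}\lesssim t^2w^2+w^8$, by \eqref{eq:bbar2}. This does not require $n\neq0$.

Now assume \eqref{eq:T} and $t\ge w^3$. Set
\[
l_*=\frac t{w^2},\qquad N=\frac{\tau l}{l^2+l_*^2},\qquad\Theta=1+\frac1{|l|+l_*}.
\]
Then $w\Theta\lesssim1$, and \eqref{eq:sqrt} gives $|N^{(k)}|\lesssim\Theta^{1+k/2}$ for $k\le2$, and $|m|\lesssim\Theta^{-1/2}$. Let $b_{22}=n+Nz_2$. Determine $b_{12}$ and then $b_{11}$ from \eqref{eq:cod}, which are linear ordinary differential equations in $z_2$, with initial values $m$ and $l$. We find
\[
b_{12}=\bar b_{12}+O(w^2\Theta^{3/2}),\qquad b_{11}=\bar b_{11}+O(w^2\Theta+w^3\Theta^2).
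\]
Hence $|b-\II|\lesssim w\Theta$ and, by \eqref{eq:bbar},
\[
\det b=(lN-\tau)z_2+O(w^2\Theta)=O((wl_*+w^2)\Theta)=O(t\Theta/w).
\]
Lemma~\ref{lem:config}(2) yields
\[
\inf E_{t,w}\lesssim t^2w^2\int_0^L\Theta^2\lesssim t^2w^2+\int_0^L\min\{w^6,t^2w^2/l^2\}.
\]
This proves Theorem~\ref{thm:main}(2) for $t\ge w^{21/8}$.

\subsection{Ruled surfaces}\label{sec:ruled}
Extend the data smoothly beyond $[0,L]$, keeping $\det\II^0=0$. In Cartesian coordinates of the flat metric, a symmetric field of rank one whose rows are gradients solves the Gauss--Codazzi system. It is therefore the second fundamental form of an isometric immersion.

\paragraph{Straight ribbons.}
Let $U=1/(\delta n)$ with $\delta\ge Kw$ and $K$ large. Define $s(z_1,z_2)$ by $z_1=s-z_2U(s)$, and let
\[
b=\frac{n(s)}{1-z_2U'(s)}\mat{U^{-2}&U^{-1}\\U^{-1}&1},\qquad U=U(s).
\]
The rows of $b$ are $nU^{-2}\nabla s$ and $nU^{-1}\nabla s$, so they are gradients. Moreover,
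\[
\frac{b_{22}}{n(z_1)}=\frac{U(z_1)}{U(s)(1-z_2U'(s))}=1+O\big(w^2\delta^{-2}\|(1/n)''\|_\infty\big),
\]
and the other entries are $O(\delta)$. The choice $\delta=w^{2/3}$ gives $\inf E_{t,w}\lesssim t^2w^{4/3}$. If $1/n$ is affine, we extend it as an affine function, and $\delta=Kw$ gives $\inf E_{t,w}\lesssim t^2w^2$. This completes the proof of Theorem~\ref{thm:straight}.

\paragraph{Transversal rulings.}
We need a quantitative form of the ruled surfaces of \cite{FHMP16,MM25}. Develop $\Sw$ into the plane, locally, with midline $c(s)$. Write $\II^0=k\,\mathbf n\otimes\mathbf n$ with a unit vector $\mathbf n(s)$, and $\mathbf n'=k_1\mathbf n^\perp$. Let $\sigma=c'\cdot\mathbf n$, so that $l=k\sigma^2$ and $|k|\sim1$.

Suppose that $|l(z_1)|\gg w$ and $|X-c(z_1)|\lesssim w$. The equation $X=c(s)+\rho\,\mathbf n^\perp(s)$ has a unique solution with $|s-z_1|+|\rho|\lesssim w/|\sigma|$, and $\nabla s=\mathbf n/(\sigma-k_1\rho)$. Hence
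\[
b=k\sigma\,\mathbf n\otimes\nabla s=\frac{k}{1-k_1\rho/\sigma}\,\mathbf n\otimes\mathbf n
\]
is the second fundamental form of an isometric immersion. Since $|\nabla s|+|\nabla\rho|\lesssim1/|\sigma|$,
\begin{equation}\label{eq:ruled}
|b-\II^0(z_1)|\lesssim\frac w{|l(z_1)|},\qquad|\nabla b|\lesssim\frac1{|l(z_1)|}.
\end{equation}
If $l$ has no zero, this gives $\inf E_{t,w}\lesssim t^2w^2$ and completes Theorem~\ref{thm:main}(2).

\subsection{Crumpled corners: Proof of Theorem~\ref{thm:main}(3)}

For a map $F$ from a planar domain to $\R^3$, let $D(F)=I-\nabla F^T\nabla F$.

\begin{definition}
Let $0<\omega\le1$ satisfy $|\nabla\omega|\le C_0\omega$. A map $F\in W^{2,\infty}$ is \emph{$(a,\omega,C_0)$-short} if
\[
|\nabla^2F|\le C_0a,\qquad C_0^{-1}a^2\omega^2I\le D(F)\le C_0a^2\omega^2I,\qquad|\nabla D(F)|\le C_0a^2\omega .
\]
\end{definition}

The next proposition is proved in \S\ref{sec:fold}. We denote by $\Omega^+$ the $1$-neighbourhood of $\Omega$.

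\begin{proposition}[Folding]\label{prop:fold}
For every integer $N\ge0$, $p>4$ and $C_0$, there is $C$ with the following property. Let $\Omega\subset\R^2$ be bounded and open, and let $F$ be $(a,\omega,C_0)$-short on $\Omega^+$. Let $R\ge C$ and $\beta>0$ satisfy $aR\le1/C$ and $\beta R\le1/C$. Then there is $\hat F\in W^{2,\infty}(\Omega;\R^3)$ such that
\begin{enumerate}
\item $|\hat F-F|+|\nabla\hat F-\nabla F|\le Ca\omega$ and $|\nabla^2\hat F|\le Ca\beta^{-N}$;
\item $\int_\Omega|\nabla^2\hat F|^2\le C\beta^{-1}R^{2N}a^2|\Omega^+|$;
\item $|D(\hat F)|\le CaR^{-p/2}$ outside a set of measure at most $C(\beta R)^{2N}|\Omega^+|$.
\end{enumerate}
\end{proposition}

By part (2) of the theorem we may assume $w^A\le t\le w^{21/8}$. Fix $N>2A/\gamma$, then $\sigma>0$ with $(2N+2)\sigma\le\min\{\gamma/2,1/10\}$, and set $p=4+2A/\sigma$ and $R=w^{-\sigma}$. Constants may depend on these exponents.

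\paragraph{Step 1: the pieces.}
Divide $[0,L]$ into equal intervals of length $\lambda\sim w^{3/8}$. Call an interval \emph{outer} if $|l|\ge w^{5/8}$ on it, and \emph{inner} otherwise. By \eqref{eq:sqrt}, $|l|\lesssim w^{5/8}$ on inner intervals. So the integrand of $\F$ is of order $t^2w^{3/4}$ on inner intervals, and it equals $t^2w^2/l^2$ on outer ones.

On each maximal union of outer intervals we use the immersion \eqref{eq:ruled}. On each inner interval we use the cylinder whose second fundamental form, in Cartesian coordinates, is the value of $\II^0$ at the midpoint. Its curvature error is $O(\lambda)$. The total energy of these pieces is $O(\F)$. It remains to join them at the endpoints of the inner intervals, at a cost of $O(w^{-\gamma}t^2w^{3/4}\lambda)$ for each corner.

\paragraph{Step 2: a short corner.}
Use Cartesian coordinates $(x,y)$ centred at the corner, with the $x$-axis tangent to the midline. The two pieces $F_\pm$ are isometric immersions of a disc of radius $O(w)$. There $|\II_{F_+}-\II_{F_-}|\lesssim\lambda$, $|\nabla\II_{F_\pm}|\lesssim\lambda/w$ and $\II_{F_\pm}=n\,e_2\otimes e_2+o(1)$, with $|n|\sim1$. Move them rigidly so that both agree with $(x,y)\mapsto(x,y,0)$ to first order at the origin. The Gauss--Weingarten equations show that $Z=F_+-F_-$ satisfies
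\[
|\nabla^kZ_3|\lesssim\lambda w^{2-k},\qquad|\nabla^k(Z_1,Z_2)|\lesssim\lambda w^{3-k}\qquad(k\le2).
\]
Let $r=K\lambda^{1/3}w$, so that $Rr\ll w$. Let $\omega(\xi)=(1+\xi^2)^{-p/4}$, and let $\chi$ increase from $0$ to $1$ with $\chi'=c_p\omega^2$. On $\{|x|\le3Rr,\ |y|\le2w\}$ define
\[
F=F_-+\chi(x/r)\,(Z-r^3e_1)+\delta r^2\chi'(x/r)\,\nu_{F_-},
\]
where $\delta$ is a small constant with the sign of $n$. This map interpolates between $F_-$ and $F_+-r^3e_1$.

We compute $D(F)$. The convex combination $\nabla F_-+\chi\nabla Z$ has defect $\chi(1-\chi)\nabla Z^T\nabla Z$, which is $O(R\chi'\lambda^2w^2)=o(r^2\chi')$. The term $r^{-1}\chi'(Z-r^3e_1)\otimes e_1$ of $\nabla F$ contributes $2r^2\chi'(e_1\otimes e_1+O(K^{-3})+o(1))$, because $(\nabla F_\pm)^TZ=O(\lambda w^3)$. The normal displacement contributes $2\delta r^2\chi'\II_{F_-}+O(\delta^2r^2\chi')$. Since $|Z|/r+|\nabla Z|=o(r)$, the remaining products are $o(r^2\chi')$. Thus
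\[
D(F)=2r^2\chi'\big[e_1\otimes e_1+\delta n\,e_2\otimes e_2+O(\delta^2+K^{-3})+o(1)\big].
\]
Fix $|\delta|$ small and then $K$ large, so that $D(F)\sim r^2\omega^2I$. Differentiating any of these terms costs at most a factor $C/r$, and $|\nabla^2F|\lesssim1$. So, after dilating domain and target by $1/r$, the map $F$ is $(r,\omega,C_0)$-short.

\paragraph{Step 3: folding and gluing.}
Apply Proposition~\ref{prop:fold} on $\Omega=\{|x|<2R,\ |y|<w/r\}$ with $a=r$ and $\beta=R^{-1}(t/r)^{1/N}$. On $R\le|x|\le2R$ we have $\omega\lesssim R^{-p/2}\le t$. There $\hat F$ differs from the adjacent piece by $O(t)$ in $C^1$, and we join the two with a cutoff.

Return to the original scale. The resulting map $f$ has $|D(f)|\lesssim r$ everywhere, and $|D(f)|\lesssim t$ outside a fraction $O((t/r)^2)$ of the corner region. Also $t|\nabla^2f|\lesssim t\beta^{-N}=rR^N\ll1$. The region has area $O(Rrw)$, and on it
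\[
\int|D(f)|^2+t^2\big(1+|\nabla^2f|^2\big)\lesssim t^2\beta^{-1}R^{2N+1}rw\le w^{-\gamma}t^2rw .
\]
Treat the corners in order, moving each new piece rigidly into place. By Lemma~\ref{lem:config}(1), each corner costs $O(w^{-\gamma}t^2r)$. Since $r\sim w^{9/8}\sim w^{3/4}\lambda$, this is the required bound. \qed

\section{Folding short maps}\label{sec:fold}

We prove Proposition~\ref{prop:fold} by induction on $N$. Each step replaces the short map by an origami, and then rounds the folds without stretching. What remains near each vertex is again a short map of the same type.

\subsection{The origami}

\begin{lemma}\label{lem:origami}
Let $F$ be $(a,\omega,C_0)$-short on $\Omega^+$, and let $\mu$ and $a$ be small depending on $C_0$. There are a triangulated region in $\Omega^+$ that contains the $\frac14$-neighbourhood of $\Omega$, and a continuous map $f$ that is an affine isometry on each triangle, with the following properties. The constants depend only on $C_0$.
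\begin{enumerate}
\item The triangles have diameter $\sim\mu\omega$ and angles $\gtrsim1$.
\item The jump of $\nabla f$ across each interior edge has size $\sim a\omega$.
\item $|f-F|+|\nabla f-\nabla F|\lesssim a\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h=\mu\omega$ and $g_X=D(F)(X)/(a\omega(X))^2$. These metrics are uniformly positive and bounded. Over distances $O(h)$, both $g$ and $\log h$ vary by $O(\mu)$.

\emph{Step 1: the mesh.}
In the $\frac34$-neighbourhood of $\Omega$ take a maximal set $\mathcal V$ with $|P-Q|\ge\min\{h(P),h(Q)\}$ for distinct points. Move its points $P$ one at a time, by at most $h/10$. Keep $P$ at distance $\ge ch$ from every line through two, and every $g_P$-circle through three, of the points already placed within distance $C_1h$. Here $C_1$ is a large constant. The number of these curves is bounded, so an area count shows that this is possible with $c$ independent of $\mu$.

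The determinant that tests whether four nearby points lie on a circle now has modulus $\gtrsim h^4$. For small $\mu$, its sign is the same for all metrics $g_X$ with $X$ nearby. Hence the Delaunay triangulations of $\mathcal V$ for the constant metrics $g_X$ agree locally and define a single triangulation. Its triangles have size $\sim h$ and angles $\gtrsim1$, and the dual Voronoi edges have length $\sim h$.

To each triangle assign its circumcentre $O$, computed with $g$ frozen at the centroid. To an edge $PQ$, whose two triangles have centres $O_1,O_2$, assign the quadrilateral $PO_1QO_2$. Locally these are $O(\mu h)$-perturbations of the quadrilaterals of a fixed Voronoi diagram, so they tile the region. We will divide each of them into four triangles by a point $K$ on $O_1O_2$.

\emph{Step 2: the equations.}
Work near one quadrilateral, with $h$ as the unit of length, and freeze $g$ and $\alpha=a\omega$. Then $|\nabla^2F|\lesssim\mu\alpha$. The tangential part of $\nabla^2F$ is $O(|\nabla D(F)|)=O(\mu\alpha^2)$. We write the image of a point $X$ as
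\[
\big(X-\tfrac12\alpha^2gX+\alpha^2z_X,\ \alpha v_X\big).
\]
We prescribe $f=F$ on $\mathcal V$. After a rigid motion, this means that $z,v=O(\mu+\alpha^2)$ on $\mathcal V$. An edge $XY$ keeps its length if and only if
\begin{equation}\label{eq:edge}
2(z_X-z_Y)\cdot(X-Y)+(v_X-v_Y)^2=g(X-Y,X-Y)+O(\alpha^2),
\end{equation}
with a smooth remainder. The configurations of Step~1 range over a compact family. By the implicit function theorem it therefore suffices to find non-degenerate solutions for $\mu=\alpha=0$, and to check that $\nabla v$ jumps across every edge. In that case $z=v=0$ on $\mathcal V$, and a linear change of variables makes $g=I$.

At a centre $O$, the three equations have the solution $z_O=0$, $v_O=|O-P|$. It is non-degenerate, because the vectors $(O-P,v_O)$ for the three vertices $P$ are linearly independent. This defines $f(O)$ once for all adjacent quadrilaterals.

Next write $P,Q=(\mp d,0)$ and $O_i=(0,d\sinh\sigma_i)$, so that $v_{O_i}=d\cosh\sigma_i$. After a reflection and relabelling, $\sigma_1<\sigma_2$ and $|\sigma_1|\le\sigma_2$. For $K=(0,s)$ with unknowns $s$, $z_K=(z_1,z_2)$ and $v=v_K$, the four equations \eqref{eq:edge} are equivalent to
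\[
z_1=0,\qquad(s-z_2)\sinh\sigma_i-v\cosh\sigma_i+d=0\quad(i=1,2),\qquad z_2^2=(s-z_2)^2+d^2-v^2 .
\]
The two linear equations determine $s-z_2$ and $v$. With $\Delta=\tanh\frac{\sigma_2-\sigma_1}2>0$, we obtain a solution with $z_2=d\Delta\ne0$, which is therefore non-degenerate:
\begin{align*}
s/d&=\sinh\sigma_1+\Delta(\cosh\sigma_1+1)=\sinh\sigma_2-\Delta(\cosh\sigma_2-1),\\
v/d&=\cosh\sigma_1+\Delta\sinh\sigma_1=\cosh\sigma_2-\Delta\sinh\sigma_2 .
\end{align*}
In particular $K$ lies strictly between $O_1$ and $O_2$. We extend $f$ affinely to the triangles.

\emph{Step 3: the jumps.}
The gradient of $v$ is $(1,\tanh\frac{\sigma_1}2)$ on $PO_1K$ and $(-1,\coth\frac{\sigma_2}2)$ on $PO_2K$. On the triangles at $Q$ the first component changes sign. So $\nabla v$ jumps across all four edges at $K$.

On $PO_iK$, the line spanned by $\nabla v$ bisects an angle between the lines $PO_i$ and $PQ$. Hence $\nabla v$ and $PO_i$ determine the line $PQ$. The two triangles adjacent to $PO_i$ belong to two different sides of a Delaunay triangle. So $\nabla v$ jumps across $PO_i$ as well. Properties (1)--(3) follow by compactness.
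\end{proof}

\subsection{Rounding folds and vertices}

Near an edge, a piecewise affine isometry has the form
\[
f(x,y)=x\,\mathbf t+\gamma_0(y),\qquad\gamma_0(y)=y\cos\alpha\,\mathbf T+|y|\sin\alpha\,\mathbf N,
\]
up to a translation, with $\mathbf t,\mathbf T,\mathbf N$ orthonormal. Let $\bar\gamma(y)$ be the mean of $\gamma_0$ over $(y-1,y+1)$. Then $1-|\bar\gamma'|^2=\sin^2\alpha\,(1-y^2)_+$. An \emph{$\e$-rounding} of the fold is a unit-speed curve $\gamma$ in the plane of $\mathbf T,\mathbf N$, equal to $\gamma_0$ for $|y|\ge2$, such that
\[
|\gamma'-\mathbf T|\le4\alpha,\qquad|\gamma''|\le C_\e\alpha,\qquad|(\gamma-\bar\gamma)\cdot\mathbf N|\le\e\alpha,\qquad|(\gamma-\bar\gamma)\cdot\mathbf T|\le\e\alpha^2 .
\]
The cylinder $x\,\mathbf t+\gamma(y)$ is an exact isometry.

Roundings exist for all small $\alpha$. First approximate $\bar\gamma$ on $[-1,1]$ by a fine zigzag with the two slopes of $\gamma_0$. Its $\mathbf T$-component is exactly $y\cos\alpha=\bar\gamma\cdot\mathbf T$. Then, on a tiny interval around each corner, rescaled to $[-1,1]$, replace the tangent angle by $\pm\alpha\varphi$. Here $\varphi$ is odd and piecewise linear, with $\varphi(\frac12)\in[1,3]$ and $\varphi(1)=1$. The intermediate value theorem allows us to impose $\int_0^1\cos(\alpha\varphi)=\cos\alpha$, and then the endpoints are preserved. Dilating such a rounding by a factor $1+O(\mu)$ changes $\e$ by $O(\mu)$.

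\begin{lemma}\label{lem:vertex}
Let $p>4$. Let $f:\R^2\to\R^3$ be continuous, and a linear isometry on each of finitely many sectors. Assume that the opening angles lie in $[c_1,\pi-c_1]$ and that the jumps of $\nabla f$ lie in $[c_1a,a/c_1]$. There are $\e,C>0$, depending only on $p$ and $c_1$, with the following property.

Let $G$ be the isometry of $\{|X|>C\}$ obtained by replacing each fold by an $\e$-rounding. Let $\omega=(1+|X|^2)^{-p/4}$, $R\ge C$ and $aR\le1/C$. Then there is an $(a,\omega,C)$-short map $F$ on $B_{2R+1}$ such that
\[
|F-f|+|\nabla F-\nabla f|\le Ca,\qquad|F-G|+|\nabla F-\nabla G|\le Ca\omega\quad\text{for }|X|>C .
\]
\end{lemma}

\begin{proof}
Let $r=|X|$. We choose a large $K$, then a small $\delta$, then a small $\e$, and finally $C$. We use the kernels
\[
\eta=\frac1{2\pi}(1-r^2)^{-1/2},\qquad\zeta=\frac3{2\pi}(1-r^2)^{1/2}
\]
on the unit disc. Both have integral one, and $|\nabla\zeta|\le3\eta$. Their integrals along the line at height $y\in(-1,1)$ are $\frac12$ and $\frac34(1-y^2)$. For a ray $e$ with normal $\mathbf n_e$, let $\mathfrak m_e=\mathbf n_e\otimes\mathbf n_e\,\mathcal H^1|_e$.

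\emph{Step 1: mollification creates slack across the folds.}
Let $f_1=\eta*f$. For a sector $S$ let $\pi_S=\eta*1_S$, and let $A_S$ be the value of $\nabla f$ on $S$. Then $|\nabla^2f_1|\lesssim a$, and
\[
D(f_1)=\sum_S\pi_S(A_S-\nabla f_1)^T(A_S-\nabla f_1)
\]
is $O(a^2)$ in $W^{1,\infty}$. If $S_\pm$ are the sectors adjacent to $e$, it follows that $D(f_1)\gtrsim a^2\min\pi_{S_\pm}\,\mathbf n_e\otimes\mathbf n_e$. The trace inequality in $S_\pm$ gives $\zeta*\mathcal H^1|_e\lesssim|\nabla\zeta|*1_{S_\pm}\le3\pi_{S_\pm}$. Therefore
\begin{equation}\label{eq:supply}
D(f_1)\gtrsim a^2\sum_e\zeta*\mathfrak m_e .
\end{equation}

\emph{Step 2: a displacement that spreads the slack.}
Let $\rho_0$ be linear in each sector and equal to $r$ on the rays. Let $\rho=2\rho_0-r$, so that $r\le\rho\lesssim r$, and let $\Phi=(1+\rho)^{2-p}$. Inside the sectors $\nabla^2\rho=-r^{-1}e_\vartheta\otimes e_\vartheta$ and $\pl_r\rho\geq1$. Across each ray $\rho$ has a convex kink of size $\sim1$. Hence
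\[
\nabla^2\Phi=\mathbf S-\sum_eJ_e\,\mathfrak m_e,\qquad J_e=j_e(1+r)^{1-p},\quad j_e\sim1,
\]
where $(1+r)^{-p}I\lesssim\mathbf S\lesssim(1+r)^{-p}(1+r^{-1})I$. Set $\Phi_1=\zeta*\Phi$. Then
\[
\zeta*\mathbf S\sim\omega^2I,\qquad|\nabla^k\Phi_1|\lesssim(1+r)^{1-p}\quad(k=1,2,3).
\]
For $k=3$ we used that $\eta$ has bounded integrals along lines. In the coordinates $(x,y)$ of a ray $e$, and for $x\ge K$, the symmetry of $\zeta$ gives
\begin{equation}\label{eq:demand}
\zeta*(J_e\mathfrak m_e)=\big[\tfrac34J_e(x)(1-y^2)_++O(x^{-p-1})\big]e_2\otimes e_2 .
\end{equation}

\emph{Step 3: passing to the roundings.}
For large $K$ the half-strips $\{x\ge K,\ |y|\le2\}$ of the rays are well separated, and on each of them $f_1=x\,\mathbf t+\bar\gamma(y)$. Let $\bar d=1-|\bar\gamma'|^2$. We have $|\bar\gamma'-\gamma'|^2=\bar d+2\bar\gamma'\cdot(\bar\gamma'-\gamma')$. After an integration by parts, the primitive of the last term is $O(\e a^2)$. So there are a constant $\varkappa=1+O(\e)$ and a function $k$, supported in $[-2,2]$, with
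\[
2k'=|\bar\gamma'-\gamma'|^2-\varkappa\bar d,\qquad|k|\lesssim\e a^2 .
\]
For $0\le s\le1$ define $\gamma_s=\gamma+s(\bar\gamma-\gamma)+s(1-s)k\,\mathbf T$. A direct computation gives
\begin{gather*}
1-|\gamma_s'|^2=\Theta(s)\,\bar d+O(sa^4),\qquad\Theta(s):=s+\varkappa s(1-s),\\
|\pl_s\gamma_s|\lesssim\e a,\qquad|\pl_s\gamma_s\cdot\gamma_s'|\lesssim\e a^2 .
\end{gather*}
Let
\[
s_*(x)=\frac{3\delta a^2J_e(x)}{2(1+\varkappa)\sin^2\alpha}\sim\delta(1+x)^{1-p}.
\]
Choose $s(x)\in[s_*(x),1]$ equal to $1$ near $x=K$ and to $s_*$ for $x\ge K+1$. We may assume $|s'|+|s''|\lesssim\omega^2$, with a constant independent of $\delta$ and $\e$. Define $F_1=x\,\mathbf t+\gamma_{s(x)}(y)$ on the half-strips and $F_1=f_1$ elsewhere. This map is $C^{1,1}$, and on the half-strips
\begin{equation}\label{eq:strip}
D(F_1)=\Theta(s)\,\bar d\,e_2\otimes e_2+O(\e a^2\omega^2+sa^4).
\end{equation}

\emph{Step 4: conclusion.}
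Let $F=F_1-\delta a^2A_S\nabla\Phi_1$, for any fixed sector $S$. Since $|\nabla F_1-A_S|\lesssim a$,
\[
D(F)=D(F_1)+2\delta a^2\,\zeta*\mathbf S-2\delta a^2\sum_e\zeta*(J_e\mathfrak m_e)+O(a^3R\,\omega^2)\qquad\text{on }B_{2R+1}.
\]
Outside the half-strips, $D(F_1)$ dominates the negative term for small $\delta$, by \eqref{eq:supply}. Both vanish there for $r\gg K$.

On the half-strips, $\Theta(s)\ge\Theta(s_*)$ by concavity, with equality for $x\ge K+1$. By the choice of $s_*$,
\[
\Theta(s_*)\,\bar d=\tfrac32\delta a^2J_e(x)(1-y^2)_++O(\delta^2a^2\omega^2).
\]
Thus \eqref{eq:strip} cancels or exceeds the main term of \eqref{eq:demand}. The errors are
\[
a^2\omega^2\,O\big(\delta K^{-1}+\delta^2+\e+aR\big).
\]
With our order of constants they are absorbed by $2\delta a^2\zeta*\mathbf S$. Hence $D(F)\sim a^2\omega^2I$.

The formulas for $F$ also show that $|\nabla^2F|\lesssim a$ and $|\nabla D(F)|\lesssim a^2(1+r)^{1-p}$, and that $F-G$ is $O(a(1+r)^{1-p})$ in $C^1$ for large $r$. As $(1+r)^{1-p}\lesssim\omega$, the remaining claims follow.
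\end{proof}

\subsection{Iteration: Proof of Proposition~\ref{prop:fold}}

For $N=0$ take $\hat F=F$. Assume the statement for $N-1$ and every $C_0$. The constants in Lemma~\ref{lem:origami} do not depend on $\mu$, so they determine $c_1$, and hence $\e$, in Lemma~\ref{lem:vertex}. Fix $\mu\ll\e$ and let $f$ be the origami. For a vertex $P$ let
\[
a_P=a\,\omega(P),\qquad b_P=\beta\,\omega(P).
\]
Since the triangles have area $\sim\omega^2$, we have $\sum_P\omega(P)^2\lesssim|\Omega^+|$. Since $\beta R$ is small, the discs $B_{3Rb_P}(P)$ are disjoint, and each meets only the edges at its centre.

For an edge $PQ$ we have $b_Q/b_P=1+O(\mu)$. So there is a single cylinder that is an $\e$-rounding of this fold in both units of length $b_P$ and $b_Q$. Inserting these cylinders gives an exact isometry $G$ outside the discs $B_{Rb_P}(P)$. It satisfies
\[
|\nabla^2G|\lesssim a/\beta,\qquad\int|\nabla^2G|^2\lesssim\beta^{-1}\sum_Pa_P^2\lesssim\beta^{-1}a^2|\Omega^+|.
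\]

Near each vertex $P$, dilate domain and target by $1/b_P$. Lemma~\ref{lem:vertex} gives a short map $F_P$ on $B_{2R+1}$, with amplitude $a_P\le a$. The induction hypothesis, with the same $R$ and $\beta$, gives $\hat F_P$ on $B_{2R}$. On $B_{2R}\setminus B_R$ this map differs from $G$ by $O(a_PR^{-p/2})$ in $C^1$. Join the two there by a cutoff and undo the dilation. This defines $\hat F$ on $\Omega$.

The first estimate in (1) follows from Lemmas~\ref{lem:origami} and~\ref{lem:vertex} and the induction hypothesis. The second holds because $a_P\beta^{1-N}/b_P=a\beta^{-N}$. The integral of $|\nabla^2\hat F|^2$ is invariant under the dilations, so the discs contribute at most
\[
C\sum_P\beta^{-1}R^{2N-2}a_P^2R^2\lesssim\beta^{-1}R^{2N}a^2|\Omega^+|.
\]
This proves (2). Finally, $|D(\hat F)|\lesssim aR^{-p/2}$ outside the exceptional sets of the maps $\hat F_P$. Their total measure is at most
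\[
C\sum_P(\beta R)^{2N-2}R^2b_P^2\lesssim(\beta R)^{2N}|\Omega^+|.
\]
This proves (3). \qed

\end{document}
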